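\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{secondtheorem}{Theorem \ref{thm:cubic}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\git}{/\!\!/}
\newcommand{\sHom}{\mathcal{H}om}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
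\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We give a numerical criterion for a smooth Artin stack with quasi-projective good moduli space to arise from geometric invariant theory. If the generic stabilizer is trivial and only finitely many closed points have infinite stabilizer, then the stack is a global quotient exactly when some perfect complex has positive definite second Chern character on every stabilizer. The condition can fail. We construct a smooth stack with projective good moduli space which is not a quotient stack, even Zariski locally on that space.
\end{abstract}

\title{A Numerical Criterion for Smooth Artin Stacks to be Global Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A singular variety can often be studied through a smooth Artin stack having it as a good moduli space in the sense of \cite{alper}. Geometric invariant theory (GIT) is the classical source of such stacks. Others are glued from local models, as are the stacks that Satriano attaches to toroidal embeddings \cite[Thm 3.2]{sat}. For toric varieties he identifies his stacks with global quotients. It is natural to ask in general whether smooth stacks with good moduli spaces go beyond GIT.

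Alper, Hall and Rydh \cite{luna} proved that they do not \'etale locally on the moduli space. The global problem is a case of Totaro's question on the resolution property \cite{totaro}. Edidin, Hassett, Kresch and Vistoli showed that smooth Deligne--Mumford stacks with trivial generic stabilizer are global quotients \cite[Thm 2.18]{ehkv}. They also showed that a $\mathbb{G}_m$-gerbe of infinite order is not a quotient, but such gerbes do not exist over smooth varieties.

We find that the obstruction for smooth stacks lies in codimension two. Let $P$ be a perfect complex on a stack $\X$ and $\lambda$ a one-parameter subgroup of the stabilizer of a closed point $x$. Write $m_w$ for the virtual multiplicity of the weight $w$ of $\lambda$ in the derived fiber of $P$ at $x$. We call $P$ \emph{positive} if
\[
\sum_w m_w w^2>0
\]
for all $x$ and all non-trivial $\lambda$. This is a condition on $\ch_2(P)$ alone, and the $m_w$ may have either sign. Our main result is the following.

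\begin{maintheorem}
Let $\X$ be a smooth connected Artin stack of finite type over $\C$, with affine diagonal, trivial generic stabilizer, and quasi-projective good moduli space $X$. Suppose only finitely many closed points of $\X$ have infinite stabilizer. Then the following are equivalent:
\begin{enumerate}
\item $\X\simeq[Z/\GL_N]$ for an algebraic space $Z$.
\item $\X\simeq[Z/\GL_N]$ for a smooth quasi-projective variety $Z$ with GIT quotient $X$.
\item Every coherent sheaf on $\X$ is a quotient of a vector bundle.
\item $\X$ carries a positive perfect complex.
\end{enumerate}
\end{maintheorem}

This resembles Kleiman's criterion for projectivity, with codimension two classes in place of divisors and maps $B\mathbb{G}_m\to\X$ in place of curves. Positive definite classes in $H^4$ of a stack were used by Halpern-Leistner \cite{hl} for a different purpose, the measurement of instability. Condition (4) is necessary without any finiteness hypothesis on the stabilizers. We do not know whether it is sufficient in that generality.

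The proof has three steps. In Section \ref{sec:gauss} we approximate a Gaussian by characters, and so turn a positive complex into a $K$-class whose fibers are honest representations. In Section \ref{sec:affine} we realize a multiple of this class by vector bundles over affine open subsets of $X$. The induction there is modeled on Gabber's proof that $\mathrm{Br}=\mathrm{Br}'$ for affine schemes \cite{gabber}. In Section \ref{sec:global} we combine these bundles by general elementary modifications, in the spirit of de Jong's proof \cite{dejong} of the quasi-projective case.

\subsection*{Stacks over nodal fivefolds}
A five-dimensional node is the quotient of the space of $2\times4$ matrices by $\SL_2$, and it is so in two ways. A fivefold with $r$ nodes is therefore the good moduli space of $2^r$ smooth stacks, much as a threefold with $r$ nodes has $2^r$ small resolutions. In Proposition \ref{prop:nodal} we determine which of these stacks are global quotients. It can happen that none is.

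\begin{secondtheorem}
There is a smooth Artin stack $\X$ of finite type over $\C$ with affine diagonal, whose good moduli space is a cubic fivefold $X\subset\PP^6$, with the following properties. The map $\X\to X$ is an isomorphism away from one point $x$, where the stabilizer is $\SL_2$. For no Zariski open neighborhood $U$ of $x$ is $\X\times_XU$ a global quotient.
\end{secondtheorem}

Thus the \'etale covers in \cite{luna} cannot be replaced by Zariski covers even for smooth stacks, and \cite[Thm 2.18]{ehkv} does not extend to reductive stabilizers.

\subsection*{Notation and prerequisites}
We work over $\C$ and use the basic properties of good moduli spaces \cite{alper} freely. Given $\X\to X$ and $Y\to X$, we write $\X_Y=\X\times_XY$. The groups $K_i$ are those of perfect complexes and $G_0$ is that of coherent sheaves, so $K_0=G_0$ on a smooth stack. Reductive groups need not be connected. We write $R(G)$ for the representation ring of $G$. A vector bundle is \emph{faithful} if the stabilizer of each closed point acts faithfully on its fiber.

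\section{Local Structure}
\label{sec:local}

Until the end of Section \ref{sec:global}, we fix $\pi:\X\to X$ as in the main theorem and set $n=\dim X$. Over a closed point $x\in X$ lies a unique closed point of $\X$. Its stabilizer $G_x$ is reductive. Let $\Sigma$ be the finite set of $x$ with $G_x$ infinite. For $\xi\in K_0(\X)$, let $\xi_x\in R(G_x)$ be the class of the derived fiber.

We use three results of Alper, Hall and Rydh.
\begin{enumerate}
\item[(A)] For each $x$ there are a representation $V$ of $G_x$, an affine \'etale neighborhood $(X',x')\to(X,x)$, and an \'etale map $(X',x')\to(V\git G_x,0)$, such that $\X_{X'}\simeq[V/G_x]\times_{V\git G_x}X'$ \cite[Thms 1.2, 4.12]{luna}.
\item[(B)] A finite type stack with affine diagonal and a good moduli space has derived category $D_{qc}$ compactly generated by perfect complexes \cite[Thm 5.1]{luna}.
\item[(C)] Let $\Y$ be a noetherian stack with affine diagonal and good moduli space $\Spec A$. Suppose $A$ is $f$-adically complete and $\Y_{A/f}$ has the resolution property. Then coherent sheaves on $\Y$ are equivalent to compatible systems of coherent sheaves on the $\Y_{A/f^j}$ \cite[Thm 1.6]{ahr}.
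\end{enumerate}
In (A) we always shrink $X'$ so that $x'$ is the only point over $x$ and the only point over $0$. The representation $V$ is faithful because the generic stabilizer is trivial.

\begin{lemma}
\label{l:gen}
Let $\Y$ be a noetherian stack with affine diagonal and affine good moduli space, and let $E$ be a faithful vector bundle on it. Then every coherent sheaf on $\Y$ is a quotient of a finite sum of bundles $E^{\otimes a}\otimes(E^\vee)^{\otimes b}$. Moreover, if a closed substack $\mf{Z}$ contains all closed points of $\Y$, then $K_0(\Y)\to K_0(\mf{Z})$ is injective.
\end{lemma}
\begin{proof}
Global sections are exact on $\Y$, so vector bundles are projective objects. Every irreducible representation of a reductive group occurs in a mixed tensor power of a faithful one. The first assertion now follows from Nakayama's lemma and quasi-compactness. It also holds on $\mf{Z}$. Hence both $K_0$ groups are the Grothendieck groups of vector bundles under direct sum.

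Suppose $[F]-[F']$ vanishes on $\mf{Z}$. After adding a sum of mixed tensor powers of $E$ to both bundles, we have $F|_{\mf{Z}}\simeq F'|_{\mf{Z}}$. This isomorphism lifts to a map $F\to F'$. The lift is invertible at every closed point, hence invertible.
\end{proof}

The same lifting argument shows that a vector bundle on $\X_{X'}$ is, after shrinking $X'$, induced by its fiber at $x'$. Therefore any given $\xi\in K_0(\X)$ becomes the class induced by $\xi_x$ on a small enough $\X_{X'}$.

Over $X\setminus\Sigma$, the stack $\X$ is Deligne--Mumford with finite inertia. Fix a common multiple $m$ of the orders of its stabilizers. The tangent bundle $\mathcal{T}$ of $\X_{X\setminus\Sigma}$ is faithful. By the Burnside--Brauer theorem, each geometric fiber of
\[
R=\bigoplus_{0\le j<m}\mathcal{T}^{\otimes j}
\]
contains every irreducible representation of the stabilizer.

\begin{definition}
A class $\xi\in K_0(\X)$ is \emph{admissible} if $\xi_x$ is the class of a faithful representation for each $x\in\Sigma$, and $\xi_y$ is a positive multiple of the regular representation for each closed point $y\notin\Sigma$.
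\end{definition}

By (A), the second condition then holds at all geometric points over $X\setminus\Sigma$.

\section{Gaussians and Admissible Classes}
\label{sec:gauss}

Our goal in this section is to produce an admissible class from a positive complex. We begin with representation theory.

Let $G$ be reductive with maximal compact subgroup $K$, and let $\mf{p}=\sqrt{-1}\,\mathrm{Lie}(K)$. Let $\mf{t}\subset\mf{p}$ be the real span of the cocharacters of a maximal torus. Fix $D\ge3$, and let $H$ be the graded algebra of $K$-invariant real polynomials on $\mf{p}$, modulo those of degree at least $D$. An element of $H$ is determined by its restriction to $\mf{t}$, and we call it \emph{rational} if this restriction has rational coefficients. Taylor expansion of $t\mapsto\tr(\exp t)$ gives a ring homomorphism
\[
\ch:R(G)_\Q\longrightarrow H
\]
with rational values. Let $\mathcal{C}\subset H$ be the convex cone generated by the images of representations.

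\begin{lemma}
\label{l:gauss}
Let $q$ be a positive definite $K$-invariant quadratic form on $\mf{p}$, and let $u\in H$ have positive constant term. Then $u\exp(s^2q)$ lies in the interior of $\mathcal{C}$ for all large integers $s$.
\end{lemma}
\begin{proof}
Let $\delta_s$ be the automorphism of $H$ acting by $s^{-i}$ in degree $i$. Let $\mathcal{C}_\infty$ be the convex cone of all limits $\lim_{s\to\infty}\delta_s(c_s)$ with $c_s\in\mathcal{C}$. For $\mu\in\mf{p}^*$, define $O_\mu\in H$ by
\[
O_\mu(t)=\int_K e^{\langle\mu,\mathrm{Ad}(k)t\rangle}\,dk,
\]
and define $O^\circ_\mu$ in the same way using the identity component $K^\circ$.

We claim $O_\mu\in\mathcal{C}_\infty$. We may take $\mu$ in the dominant chamber of $\mf{t}^*$. Let $V_\lambda$ be the irreducible representation of $G^\circ$ with highest weight $\lambda$. The formulas of Weyl and Harish-Chandra give Kirillov's character formula
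\[
\ch(V_\lambda)/\dim V_\lambda=O^\circ_{\lambda+\rho}/O^\circ_\rho.
\]
Choose dominant weights $\lambda_s$ with $\lambda_s/s\to\mu$. After applying $\delta_s$, the right side tends to $O^\circ_\mu$. Inducing to $G$ averages over $K/K^\circ$, and the claim follows.

Next we show that $e^q$ is interior to $\mathcal{C}_\infty$. Let $\ell$ be a non-zero linear form on $H$ which is non-negative on $\mathcal{C}_\infty$. We must show $\ell(e^q)>0$. Since $q$ is positive definite, there is a $K$-invariant Gaussian measure $\gamma$ of full support on $\mf{p}^*$ with $e^{q(t)}=\int e^{\langle\mu,t\rangle}d\gamma(\mu)$. Hence
\[
\ell(e^q)=\int\ell(O_\mu)\,d\gamma(\mu).
\]
The integrand is continuous and non-negative. Truncated exponentials span all polynomials of degree less than $D$, so their averages $O_\mu$ span $H$. The integrand is therefore not identically zero, and $\ell(e^q)>0$.

Finally, $\delta_s(u\exp(s^2q))$ tends to $u(0)e^q$. This limit is interior to the convex hull of finitely many points of $\mathcal{C}_\infty$, each of which is a limit of points of $\delta_s(\mathcal{C})$. So $\delta_s(u\exp(s^2q))$ is interior to $\delta_s(\mathcal{C})$ for large $s$.
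\end{proof}

We now determine how far a fiber $\xi_x$ can be changed without affecting the others. Fix $x\in\Sigma$, and let $G=G_x$ and $V$ be as in (A). Let $\mathcal{N}\subset V$ be the fiber over $0\in V\git G$. Let $S\subset G$ be the set of $g\ne1$ that fix a point of $V\setminus\mathcal{N}$. By scaling, each stabilizer on $V\setminus\mathcal{N}$ is some $G_y$ with $y\notin\Sigma$. In particular $g^m=1$ for $g\in S$. In $R(G)_\Q$, let $J_x$ be the ideal of characters vanishing at $1$, and $B_x$ the ideal of those vanishing on $S$.

\begin{lemma}
\label{l:support}
For $M$ large, every element of $(J_xB_x)^M$ is the fiber at $x$ of a class in $K_0(\X)_\Q$ supported on $\pi^{-1}(x)$.
\end{lemma}
\begin{proof}
Let $\mf{W}=[(V\setminus\mathcal{N})/G]$, a Deligne--Mumford stack with finite inertia. An element $a\in J_xB_x$ induces a rational virtual bundle on $\mf{W}$ whose fiber classes are all zero. We claim that $a$ acts nilpotently on $G_0(\mf{W})_\Q$.

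Any integral closed substack of $\mf{W}$ has a dense open substack $\mf{U}$ which is a gerbe over an affine variety $Y_0$. After shrinking, there is a finite \'etale cover $Y\to Y_0$ with $\OO_Y$ free over $\OO_{Y_0}$ and $\mf{U}_Y\simeq Y\times B\Gamma$ for a finite group $\Gamma$. Shrinking again, we may assume the isotypic components of the bundles defining $a$ are free. Then $a$ pulls back to zero on $\mf{U}_Y$. By the projection formula, $a$ kills $G_0(\mf{U})_\Q$. The claim follows from the localization sequence and noetherian induction.

Since $R(G)_\Q$ is noetherian, $(J_xB_x)^M$ maps to zero in $G_0(\mf{W})_\Q$ for large $M$. We have an exact sequence
\[
G_0([\mathcal{N}/G])\longrightarrow G_0([V/G])=R(G)\longrightarrow G_0(\mf{W}),
\]
where the identification is given by the derived fiber at the origin. By (A), $[\mathcal{N}/G]=\pi^{-1}(x)$. A sheaf on this stack has the same derived fiber on $\X$ as on $[V/G]$, since both can be computed on $\X_{X'}$.
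\end{proof}

\begin{proposition}
\label{prop:adm}
If $\X$ carries a positive perfect complex, then it carries an admissible class.
\end{proposition}
\begin{proof}
Let $\tau\in K_0(\X)$ be the sum of the tangent complex and its dual. Consider the values of the characters $\tau_y$ at elements $g\ne1$ of $G_y$, for $y\notin\Sigma$. They form a finite set of algebraic numbers. This set does not contain the rank of $\tau$, because $\mathcal{T}$ is faithful. Evaluating a suitable integer polynomial at $\tau$, we obtain $\theta\in K_0(\X)$ of positive rank whose character vanishes at all these $g$. If $\Sigma$ is empty, $\theta$ is admissible. In general, $\theta_x\in B_x$ for each $x\in\Sigma$.

The ideal $B_x$ also contains a non-zero representation $\beta_x$. Namely, let $r=\dim V+1$, and restrict to $G_x$ the irreducible representation of $\GL(V\oplus\C)$ with highest weight $(m-1)(r-1,\dots,1,0)$. Its character is
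\[
\prod_{i<j}\frac{z_i^m-z_j^m}{z_i-z_j},
\]
which vanishes when the $z_i$ are $m$-th roots of unity and not all equal. In particular, $J_x$ and $B_x$ are comaximal.

Choose $M$ as in Lemma \ref{l:support} for all $x\in\Sigma$. The completion of $R(G_x)\otimes\C$ at $J_x$ is the ring of power series on $\mf{t}$ invariant under the Weyl group of $G_x$. We can therefore choose $D$ so large that each $\ch:R(G_x)_\Q\to H_x$ has kernel contained in $J_x^M$.

Let $A$ be the image of $K_0(\X)_\Q$ in $\prod_{x\in\Sigma}H_x$. Replacing a perfect complex $P$ by $[\mathrm{Sym}^2P]-[\bigwedge^2P]$ multiplies the degree $i$ part of its image by $2^i$. Hence $A$ is a graded subalgebra. It thus contains the degree two part $q=(q_x)$ of the image of a positive complex. Each $q_x$ is rational and is positive on non-zero cocharacters. It is therefore positive definite on $\mf{t}$, and so on $\mf{p}$. The image of $\theta$ is a non-zero constant plus a nilpotent, so it is a unit of $A$. For every integer $s$ we can then find $\eta\in K_0(\X)_\Q$ with
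\[
\ch(\theta_x^M\eta_x)=\exp(s^2q_x)\qquad(x\in\Sigma).
\]

By Lemma \ref{l:gauss}, we can choose $s$ so that each $\ch(\beta_x)^{-M}\exp(s^2q_x)$ is interior to $\mathcal{C}$. This rational point stays in $\mathcal{C}$ if we subtract a small rational multiple of $\ch(V\otimes(\beta_x^\vee)^{M})$. It therefore equals $\ch(e_x)$, where $e_x$ is a non-negative rational combination of representations in which $V\otimes(\beta_x^\vee)^{M}$ has positive coefficient. A multiple of $\beta_x^Me_x$ is then a representation containing $V$, hence faithful. Moreover,
\[
\beta_x^Me_x-\theta_x^M\eta_x\in J_x^M\cap B_x^M=(J_xB_x)^M.
\]
By Lemma \ref{l:support}, we can add to $\theta^M\eta$ classes supported over $\Sigma$ so that its fiber at each $x\in\Sigma$ becomes $\beta_x^Me_x$. At $y\notin\Sigma$, the fiber has rank one and its character vanishes away from the identity. Clearing denominators gives an admissible class.
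\end{proof}

\section{Vector Bundles over Affine Subsets}
\label{sec:affine}

Throughout this section, $\xi$ is an admissible class. We first treat the locus of finite stabilizers.

\begin{lemma}
\label{l:bass}
Let $Y=\Spec A$ be a noetherian scheme of finite dimension $d$, with a morphism to $X\setminus\Sigma$.
\begin{enumerate}
\item A positive multiple of $\xi$ is the class of a vector bundle on $\X_Y$.
\item If bundles $E$ and $E'$ on $\X_Y$ both have class $c\xi$ with $c>0$, then $E^{\oplus r}\simeq E'^{\oplus r}$ for some $r>0$.
\item For such an $E$, every element of $K_1(\X_Y)$ is the class of an automorphism of some $E^{\oplus r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $R$ is a projective generator on $\X_Y$. So vector bundles on $\X_Y$ are the finitely generated projective modules over the finite $A$-algebra $\Lambda=\End(R)$, and $K_i(\X_Y)=K_i(\Lambda)$. Suppose every geometric fiber of a bundle $P$ contains that of $R^{\oplus(d+1)}$. By Nakayama's lemma, $P$ has a summand $\Lambda^{d+1}$ locally at each maximal ideal of $A$. Serre's splitting theorem then says that $\Lambda$ is a summand of $P$. Bass's cancellation theorem says that any module stably isomorphic to $P$ is isomorphic to it. See \cite[Ch.~IV, \S\S2--3]{bass}.

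For $c$ large, every fiber of $c\xi$ contains that of $R^{\oplus(d+1)}$. Write $c\xi=[P]-a[\Lambda]$ and split off $a$ copies of $\Lambda$ to obtain (1). Cancellation gives (2). Finally, $E$ is itself a projective generator, so $K_1(\Lambda)=K_1(\End E)$. This gives (3).
\end{proof}

\begin{proposition}
\label{prop:affine}
If $Y$ is an affine locally closed subscheme of $X$, then a positive multiple of $\xi$ is the class in $K_0(\X_Y)$ of a vector bundle.
\end{proposition}
\begin{proof}
We induct on $\dim Y$. If $Y$ is supported at a point $x$, then (A) presents $\X_Y$ as the quotient of an affine scheme by $G_x$. The bundle induced by $\xi_x$ has class $\xi$, by Lemma \ref{l:gen}.

Now let $Y=\Spec A$ have positive dimension. Choose $f\in A$ vanishing on $\Sigma\cap Y$ with $\dim A/f<\dim A$. Let $\hat A$ be the $f$-adic completion. By induction, after replacing $\xi$ by a multiple, it is the class of a bundle on $\X_{A/f}$. This bundle is faithful, so $\X_{A/f}$ has the resolution property. Higher quasi-coherent cohomology vanishes on $\X_{A/f}$, so the bundle lifts compatibly to every $\X_{A/f^j}$. By (C), it lifts to a coherent sheaf $\hat E$ on $\X_{\hat A}$.

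All closed points of $\X_{\hat A}$ lie in $\X_{A/f}$. Hence $\hat E$ is a faithful vector bundle, and its class is $\xi$ by Lemma \ref{l:gen}.

The schemes $\Spec A_f$ and $\Spec\hat A_f$ map to $X\setminus\Sigma$. Passing to multiples and using Lemma \ref{l:bass}, we find a bundle $E_f$ of class $\xi$ on $\X_{A_f}$, and an isomorphism $\phi$ between $\hat E$ and $E_f$ over $\X_{\hat A_f}$. Formal gluing, applied on a smooth presentation, gives a vector bundle $E$ on $\X_Y$.

It remains to correct the class of $E$. Perfect complexes supported on $f=0$ are the same on $\X_Y$ and $\X_{\hat A}$. By (B) and the localization theorem of Thomason and Neeman \cite{tt,neeman}, we obtain an exact sequence
\[
K_1(\X_{\hat A_f})\stackrel{\partial}{\longrightarrow}K_0(\X_Y)\longrightarrow K_0(\X_{\hat A})\oplus K_0(\X_{A_f}).
\]
With a suitable sign convention, composing a gluing isomorphism with an automorphism $\alpha$ adds $\partial[\alpha]$ to the class of the glued bundle. By Lemma \ref{l:bass}(3), we have $\xi-[E]=\partial[\alpha]$ for an automorphism $\alpha$ of some $\hat E^{\oplus r}$ over $\X_{\hat A_f}$. Gluing $\hat E^{\oplus r}$ to $E_f^{\oplus r}$ by $\phi^{\oplus r}\circ\alpha^r$ gives a bundle of class $r[E]+r\partial[\alpha]=r\xi$.
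\end{proof}

\section{The Global Quotient Theorem}
\label{sec:global}

Choose an ample line bundle $L$ on $X$ and finitely many sections $s_i$ such that the open sets $X_i=\{s_i\neq0\}$ are affine, contain $\Sigma$, and cover $X$. Let $D_i=X\setminus X_i$. Since $D_i$ misses $\Sigma$, the complex
\[
T_{i,k}=[\,R\otimes L^{-k}\xrightarrow{\ s_i^k\ }R\,],
\]
placed in degrees $-1$ and $0$, extends by zero to a perfect complex on $\X$. All of its fiber classes are zero.

For a perfect complex $C$ and an integer $b$, put $\mathcal{K}=R\pi_*R\sHom(T_{i,k}[-b],C)$. Since $\pi_*$ is exact, on $X\setminus\Sigma$ there is an exact sequence
\begin{equation}
\label{eq:seq}
\pi_*\sHom(R\otimes L^{-k},\HH^{b-1}C)\longrightarrow\HH^0\mathcal{K}\longrightarrow\pi_*\sHom(R,\HH^bC).
\end{equation}
The image of the second map consists of the sections killed by $s_i^k$.

Let $\mathcal{G}\subset\HH^0\mathcal{K}$ be a coherent subsheaf. For large $N$, there is a finite-dimensional space of global morphisms
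\[
T_{i,k}\otimes L^{-N}[-b]\longrightarrow C
\]
whose local classes lie in $\mathcal{G}\otimes L^N$ and generate it. Indeed, a section of $\mathcal{G}$ over the affine set $X_j$ is a class in $H^0(X_j,\mathcal{K})$. After multiplication by a power of $s_j$ it extends to $X$. After multiplication by a further power, its image in the twist of $\HH^0\mathcal{K}/\mathcal{G}$ is zero.

\begin{proposition}
\label{prop:global}
If $\X$ carries an admissible class, then it carries a faithful vector bundle.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:affine}, there is an admissible class $\xi$ which is the class of a bundle $E_i$ on each $\X_{X_i}$. Extend $E_i$ to a coherent sheaf on $\X$. By the localization sequence for $G_0$, we can add a complex supported over $D_i$ to obtain a perfect complex $Q_i$ of class $\xi$ extending $E_i$.

We first arrange that $Q_i$ has Tor-amplitude in $[0,1]$, without changing its fiber classes or its restriction over $X_i$. Suppose its top cohomology sheaf is in degree $b\ge1$. That sheaf is killed by some $s_i^k$. By \eqref{eq:seq}, a sum of copies of $T_{i,k}\otimes L^{-N}[-b]$ maps to $Q_i$ surjectively on $\HH^b$. Passing to the cone removes degree $b$ and introduces terms only in degrees $b-1$ and $b-2$. Applying this repeatedly to $Q_i^\vee$ and dualizing, we make the amplitude of $Q_i$ non-negative. We then apply it to $Q_i$ for as long as $b\ge2$.

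Let $M_i=\HH^1Q_i$, and choose $k$ with $s_i^kM_i=0$ for all $i$. Let $\mu$ bound the rank of $R$ and the fiber dimensions of all $M_i$. Put
\[
g=\mu+n,\qquad r=g\mu+n,\qquad Q=\bigoplus_iQ_i^{\oplus r}.
\]
Consider perfect complexes $C$ of Tor-amplitude in $[0,1]$, with the same fiber classes as $Q$, such that
\[
\HH^1C\simeq\bigoplus_iM_i^{\oplus r_i},\qquad 0\le r_i\le r.
\]
The complex $Q$ is an example. We show that any positive $r_i$ can be lowered by one. When all $r_i$ are zero, $C$ is a vector bundle whose fibers are multiples of those of $\xi$, and the proposition follows.

Let $y\in D_i$ be a closed point. Over the henselization of $X$ at $y$, coherent sheaves on $\X$ have projective covers. There $C$ is the direct sum of a minimal projective presentation of $\HH^1C$ and a vector bundle $F$ in degree zero. Likewise, each $Q_j$ has such a summand $F_j$. Minimal presentations are additive in direct sums, so comparing fiber classes gives
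\[
[F_y]=\sum_j\big(r_j[(F_j)_y]+(r-r_j)\xi_y\big).
\]
Each term is the class of a representation. For an index $j$ with $y\in X_j$, we have $[(F_j)_y]=\xi_y$, so that term equals $r\xi_y$. Thus every irreducible representation of $G_y$ occurs in $F_y$ at least $r$ times.

Fix one summand $M_i$ of $\HH^1C$. Take $b=1$ in \eqref{eq:seq}, and let $\mathcal{G}$ be the preimage of $\pi_*\sHom(R,M_i)$. Choose a finite-dimensional space $W$ of global morphisms generating $\mathcal{G}\otimes L^N$. An element of $W^g$ is a morphism
\[
\psi:(T_{i,k}\otimes L^{-N})^{\oplus g}[-1]\longrightarrow C.
\]
After trivializing $L$ at $y\in D_i$, it induces $G_y$-equivariant maps
\[
\psi^1_y:R_y^{\oplus g}\longrightarrow(M_i)_y,\qquad
\psi^0_y:R_y^{\oplus g}\longrightarrow H^0(C_y),
\]
where $C_y$ denotes the derived fiber.

As $\psi$ varies, $\psi_y^1$ ranges over all equivariant maps. Decomposing into isotypic components, we see that it fails to be surjective in codimension at least $g-\mu+1>n$. Since $\mathcal{G}$ contains the image of the first map in \eqref{eq:seq}, the projection of $\psi^0_y$ to $F_y$ also ranges over all equivariant maps. So $\psi_y^0$ fails to be injective in codimension at least $r-g\mu+1>n$. As $\dim D_i\le n$, a general $\psi$ has $\psi^1_y$ surjective and $\psi^0_y$ injective for every $y\in D_i$.

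Let $C'$ be the cone of such a $\psi$. It agrees with $C$ away from $D_i$ and has the same fiber classes. Injectivity of the $\psi^0_y$ shows that its Tor-amplitude lies in $[0,1]$. Surjectivity of the $\psi_y^1$ shows that $\HH^1C'=\HH^1C/M_i$, as required.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\X$ be a smooth connected Artin stack of finite type over $\C$, with affine diagonal, trivial generic stabilizer, and quasi-projective good moduli space $X$. Suppose only finitely many closed points of $\X$ have infinite stabilizer. Then the following are equivalent:
\begin{enumerate}
\item $\X\simeq[Z/\GL_N]$ for an algebraic space $Z$.
\item $\X\simeq[Z/\GL_N]$ for a smooth quasi-projective variety $Z$ with GIT quotient $X$.
\item Every coherent sheaf on $\X$ is a quotient of a vector bundle.
\item $\X$ carries a positive perfect complex.
\end{enumerate}
\end{theorem}
\begin{proof}
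Given (1), the standard representation of $\GL_N$ induces a faithful bundle, and a faithful bundle is positive. So (1) implies (4).

Given (4), Propositions \ref{prop:adm} and \ref{prop:global} produce a faithful bundle, say of rank $N$. Let $Z$ be its frame bundle. Over a small neighborhood $X'$ as in (A), we have $\X_{X'}=[\Spec B/G_x]$ and the bundle is induced by an embedding $G_x\subset\GL_N$. Then $Z_{X'}=(\Spec B\times\GL_N)/G_x$ is an affine scheme. Hence $Z$ is a smooth scheme, affine over $X$, and $X$ is its good quotient. The pullback of $L$ is an ample linearized line bundle for which all of $Z$ is semistable. This proves (2).

The implications (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1) are theorems of Thomason and Totaro respectively; see \cite[Thms 2.1, 1.1]{totaro}.
\end{proof}

The tangent complex has fiber $[V]-[\mf{g}_x]$ at $x$, where $\mf{g}_x=\mathrm{Lie}(G_x)$. Applying the theorem to this complex or its shift gives a criterion which can be read from the local models.

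\begin{corollary}
\label{cor:tangent}
Let $\X$ be as in Theorem \ref{thm:main}. Suppose the forms $\tr_V(t^2)-\tr_{\mf{g}_x}(t^2)$ on cocharacters, for $x\in\Sigma$, are all positive definite or all negative definite. Then $\X$ is a global quotient. This holds if every $G_x^\circ$ is a torus. It also holds if $\Sigma=\{x\}$, the Lie algebra $\mf{g}_x$ is simple, and $V$ and $\mf{g}_x$ have different Dynkin indices.
\end{corollary}

\section{Stacks over Nodal Fivefolds}
\label{sec:nodal}

Corollary \ref{cor:tangent} suggests looking at a representation with the same Dynkin index as the adjoint representation. Let $V$ be the space of $2\times4$ matrices, with $\SL_2$ acting on the left. The $2\times2$ minors identify $V\git\SL_2$ with the affine cone $\mathsf{C}$ over the quadric $\mathrm{Gr}(2,4)\subset\PP^5$. The matrices of rank two form an $\SL_2$-torsor over $\mathsf{C}\setminus0$. So $[V/\SL_2]\to\mathsf{C}$ is an isomorphism away from the vertex.

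A smooth four-dimensional quadric has two rulings by planes. Their classes $\Pi$ and $\Pi'$ satisfy $\Pi^2=\Pi'^2=1$ and $\Pi\cdot\Pi'=0$. The standard representation of $\SL_2$ induces on $\mathsf{C}\setminus0$ the pullback of the universal quotient bundle of $\mathrm{Gr}(2,4)$. The second Chern class of that bundle is the class of one ruling, which we call \emph{distinguished}.

Throughout the rest of this section, $X$ is a quasi-projective fivefold which is smooth outside a finite set $\Sigma$ of nodes. Let $\tilde X$ be its blow-up at $\Sigma$, with exceptional quadrics $Q_x$. Choose a ruling $\Pi_x$ of each $Q_x$, and let $\Pi'_x$ be the other.

Each $x\in\Sigma$ has an \'etale neighborhood $X'$ with an \'etale map to $\mathsf{C}$, such that one point of $X'$ is the whole preimage of both $\Sigma$ and the vertex. A reflection of $\mathsf{C}$ exchanges the rulings, so we may assume $\Pi_x$ corresponds to the distinguished one. The stack $[V/\SL_2]\times_{\mathsf{C}}X'$ is isomorphic to $X'$ away from that point. The complement of the diagonal in $X'\times_XX'$ lies over $X\setminus\Sigma$. These stacks and $X\setminus\Sigma$ therefore carry a canonical \'etale descent datum, and they glue to
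\[
\pi:\X_\Pi\longrightarrow X.
\]
The stack $\X_\Pi$ is smooth and of finite type with affine diagonal, and $\pi$ is a good moduli space morphism. All of this can be checked \'etale locally on the separated scheme $X$.

For $\alpha\in\CH^2(X\setminus\Sigma)_\Q$, choose an extension $\tilde\alpha$ to $\tilde X$ and set
\[
d_x(\alpha)=\tilde\alpha|_{Q_x}\cdot(\Pi_x-\Pi'_x).
\]
Two extensions differ on $Q_x$ by a multiple of the square of the hyperplane class, so $d_x(\alpha)$ is well defined. It can be computed on any \'etale neighborhood of $x$.

\begin{proposition}
\label{prop:nodal}
The stack $\X_\Pi$ is a global quotient if and only if there is a class $\alpha\in\CH^2(X\setminus\Sigma)_\Q$ with $d_x(\alpha)>0$ for every $x\in\Sigma$.
\end{proposition}
\begin{proof}
Invariant quadratic forms on $\mf{sl}_2$ are all proportional. For $\xi\in K_0(\X_\Pi)$, the degree two part of $\ch(\xi_x)$ is therefore $a_x(\xi)$ times that of the standard representation, with $a_x(\xi)\in\Q$. The class $\xi$ is positive exactly when all $a_x(\xi)>0$.

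On a small \'etale neighborhood of $x$, the class $\xi$ is induced by $\xi_x$. On $\mathsf{C}\setminus0$, the standard bundle has $c_1=0$, so its $\ch_2$ is minus the class of the distinguished ruling. It follows that
\[
d_x\big(\ch_2(\xi|_{X\setminus\Sigma})\big)=-a_x(\xi).
\]
Moreover, $\ch_2:K_0(\X_\Pi)_\Q\to\CH^2(X\setminus\Sigma)_\Q$ is surjective, since the class of a subvariety is the image of the structure sheaf of its closure. So a class $\alpha$ as in the statement exists if and only if a positive complex does. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{theorem}
\label{thm:cubic}
There is a smooth Artin stack $\X$ of finite type over $\C$ with affine diagonal, whose good moduli space is a cubic fivefold $X\subset\PP^6$, with the following properties. The map $\X\to X$ is an isomorphism away from one point $x$, where the stabilizer is $\SL_2$. For no Zariski open neighborhood $U$ of $x$ is $\X\times_XU$ a global quotient.
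\end{theorem}
\begin{proof}
Let $q$ be a non-degenerate quadratic form and $c$ a cubic form in $z_1,\dots,z_6$, such that $Y=\{q=c=0\}\subset\PP^5$ is a smooth threefold. Let
\[
X=\{z_0q+c=0\}\subset\PP^6,\qquad x=(1:0:\dots:0).
\]
Then $x$ is a node. Projection from $x$ identifies $\tilde X$ with the blow-up of $\PP^5$ along $Y$. In particular, $x$ is the only singular point of $X$. Let $\X=\X_\Pi$ for either choice of ruling.

Let $h$ be the hyperplane class of $\PP^5$ and $e$ the class of the exceptional divisor over $Y$. The Lefschetz theorem gives $H^2(Y,\Q)=\Q h$. By the blow-up formula, $H^4(\tilde X,\Q)$ is spanned by $h^2$ and $he$. A product of two divisor classes has the same degree on $\Pi_x$ and $\Pi'_x$. Hence $d_x$ is identically zero.

Every cycle on $U\setminus x$ extends to $X\setminus x$, so $d_x$ also vanishes on $\CH^2(U\setminus x)_\Q$. Proposition \ref{prop:nodal}, applied to $U$, shows that $\X_U$ is not a global quotient.
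\end{proof}

We end with a variety for which the answer depends on the rulings.

\begin{example}
Let $X=\{z_0A_0+z_1A_1+z_2A_2=0\}\subset\PP^6$, where the $A_i$ are general quadrics. It contains the linear space $P=\{z_0=z_1=z_2=0\}\simeq\PP^3$. Its singularities are the eight nodes $P\cap\{A_0=A_1=A_2=0\}$. The strict transform of $P$ meets each $Q_x$ transversally in a plane. Taking $\Pi_x$ to be the ruling of this plane, we get $d_x([P])=1$ for all $x$.

For a nodal cubic in $\PP^6$, Dimca's formula \cite{dimca} gives $b_6(X)=1+h^1(\mathcal{I}_\Sigma(2))$. Our eight points impose seven conditions on quadrics, so $b_6(X)=2$. The map $(d_x)_{x\in\Sigma}$ depends only on the cycle class in $H^4(X\setminus\Sigma,\Q)\simeq H_6(X,\Q)$. It kills the square of the hyperplane class, which is non-zero there. Its image is thus the line spanned by $(1,\dots,1)$. By Proposition \ref{prop:nodal}, exactly two of the $256$ choices of rulings give a global quotient.
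\end{example}

\end{document}
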